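\documentclass[12pt]{article}
\usepackage[onehalfspacing]{setspace}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\begin{document}

\title{Selling a New Product Robustly: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller chooses a price and what to reveal about product fit. She knows only the mean and range of an outside option that the buyer can inspect at a cost. \citet{zhang} shows that her guaranteed profit is maximized by uniform, full, or mixture information, and determines when each is optimal. I give a short, self-contained proof of this theorem for all parameter values. Testing an arbitrary strategy against two-point outside-option distributions shows that it does no better than a strategy described by three numbers. What remains is a one-variable maximization and a two-variable linear program. The argument uses neither the optimal policy at each fixed price nor a saddle point. It also shows exactly when the optimal price is unique.
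\end{abstract}

\section{Introduction}

A firm launching a product can decide how much customers learn about it before buying, but it may know little about what else they could buy. \citet{zhang} studies such a seller. She commits to a price and a signal about product fit, and judges them against the worst outside-option distribution with a given mean and range. His main theorem says that one of three strategies is always optimal, and locates each in terms of the search cost, the mean outside option, and the prior.

The answer is much simpler than its derivation. The original proof solves for the optimal signal price by price. It relaxes the adversary's problem, constructs saddle points across several parameter regions, and shows that the adversary's relaxed strategies can be implemented by lotteries over actual outside-option distributions. These constructions are carried out in a separate supplement. The resulting piecewise revenue function is then maximized over prices.

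In this paper, I bypass the fixed-price problem by improving the price and the signal together. A strategy must deliver its guarantee against every two-point outside-option distribution. These tests put a straight line below the seller's demand curve, in an averaged sense. I replace the curve by the line, and raise the price until the highest posterior equals one. The result is described by a price and two probabilities. In the one range of prices where some of the tests are unavailable, a single integration shows that full information does at least as well. Optimizing over the three numbers then gives the theorem.

Section~\ref{s:model} sets out the model, Section~\ref{s:main} states the reduction and the theorem, and Section~\ref{s:conclusion} concludes. Appendix~\ref{s:proofs} contains the complete proofs, which invoke no outside result.

\subsection{Related Literature}

The model, the three policies, and the characterization in Theorem~\ref{t:main} are due to \citet{zhang}, whose proof is the only earlier one I know. I also take from him the hedging and deterrence roles of information, the facts in \eqref{e:facts}, and the intuition that an optimal policy should reach posterior one. The model builds on \citet{az}. Reservation values are classical \citep{weitzman}, and the use of the effective outside option $\min\{v,a\}$ follows \citet{armstrong} and \citet{cdk}. My contribution is the reduction in Proposition~\ref{p:reduce} and the short route from it to the theorem.\footnote{My account of Zhang's fixed-price analysis follows the outline in his Appendix A. I have not consulted his supplement, whose lotteries may involve two-point distributions like those used here.}

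Without prices and search, the seller's problem becomes the maxmin persuasion problem of \citet{sg}. He relates it to Lotto games, in which uniform distributions with atoms at the endpoints are optimal; see \citet{bc}, \citet{myerson}, and \citet{hart08,hart16}. My averaging over pairs placed symmetrically about the mean is a form of the uniform strategy in those games. Their solutions do not apply directly, because search rules out some two-point distributions of the effective outside option.

Finally, supporting lines are a standard device. They underlie concavification in \citet{kg}, and \citet{carroll} uses one to replace an arbitrary contract by a linear contract with at least the same guarantee. The replacement step below is in that spirit.

\section{The Model}\label{s:model}

Let $\mathcal M(c)$ be the set of distributions on $[0,1]$ with mean $c$. Seller's product is worth $1$ to Buyer with probability $\mu\in(0,1)$, and $0$ otherwise. A \textbf{selling strategy} consists of a price $p\in[0,1]$ and a distribution $H\in\mathcal M(\mu)$ of Buyer's posterior $w$. These are exactly the distributions that a signal can induce \citep{kg}. Production is costless.

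Buyer's outside option $v$ is independent of $w$ and has distribution $G\in\mathcal M(\xi)$. She knows $G$ and can learn $v$ at cost $s$, where $0<s<\xi<1$. Her \textbf{reservation value} $a$ is the unique solution of
\[
\mathbb E_G[(v-a)^+]=s .
\]
If $w-p\ge a$, she buys at once. Otherwise she searches, and then buys if and only if $w-p>v$. Nature selects $G$ after seeing $(p,H)$, so Seller's \textbf{revenue guarantee} is
\[
\Pi(p,H)\coloneqq p\inf_{G\in\mathcal M(\xi)}\mathbb P\bigl(w-p\ge a\ \text{ or }\ w-p>v\bigr).
\]
The probability in this formula is Seller's \emph{demand}. A strategy that maximizes $\Pi$ is \textbf{robustly optimal}, and its price is a \textbf{robust price}.

Throughout, I write
\[
m\coloneqq\xi-s,\qquad q\coloneqq s/\xi,\qquad\text{so that}\qquad m=\xi(1-q)<1-q .
\]
The point mass at $c$ is $\delta_c$, and $U_{[c,1]}$ is the uniform distribution on $[c,1]$.

\section{Main Results}\label{s:main}

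\subsection{A Reduction to Three Numbers}

Every $G\in\mathcal M(\xi)$ satisfies
\begin{equation}\label{e:facts}
\mathbb E_G[\min\{v,a\}]=m\qquad\text{and}\qquad 0<a\le 1-q .
\end{equation}
The equality holds because $\min\{v,a\}=v-(v-a)^+$. For the bounds, $0<s<\xi$ gives $0<a<1$, and then $(v-a)^+\le(1-a)v$ gives $s\le(1-a)\xi$.

The first fact lets Seller hedge by spreading posteriors uniformly. The second lets her deter search: at price $q$, posterior $1$ always leads to a sale. This suggests charging $p$ and using the distribution
\begin{equation}\label{e:linear}
(1-u-k)\,\delta_0+u\,U_{[p,1]}+k\,\delta_1 .
\end{equation}
Call a triple $(p,u,k)$ \textbf{feasible} if $0\le p\le1-m$, $u,k\ge0$, and
\[
u+k\le1,\qquad \frac{1+p}{2}\,u+k\le\mu,\qquad k=0\ \text{ unless }\ p=q .
\]
Assign to it the revenue
\[
R(p,u,k)\coloneqq p\left[u\left(1-\frac{m}{1-p}\right)+k\right].
\]

\begin{proposition}[Reduction]\label{p:reduce}\leavevmode
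\begin{itemize}
\item[(i)] If $(p,u,k)$ is feasible and $H\in\mathcal M(\mu)$ equals or first-order stochastically dominates \eqref{e:linear}, then $\Pi(p,H)\ge R(p,u,k)$.
\item[(ii)] If $\Pi(p,H)>0$, there is a feasible triple $(p',u,k)$ with $R(p',u,k)\ge\Pi(p,H)$, where the inequality is strict unless $p'=p$.
\end{itemize}
\end{proposition}

\subsection{Robustly Optimal Selling Strategy}

Define
\[
\gamma\coloneqq1-\sqrt{2m-m^2},\qquad
\underline p\coloneqq\frac{\gamma}{1-m},\qquad
\bar p\coloneqq1-\sqrt m,
\]
and let $\underline\mu\coloneqq(1+\underline p)/2$, $\bar\mu\coloneqq(1+\bar p)/2$, and $\mu_q\coloneqq(1+q)/2$. The proof shows that $\underline p<\bar p$. The two candidate prices are
\[
p^*\coloneqq
\begin{cases}
\underline p&\text{if }\mu\le\underline\mu,\\
2\mu-1&\text{if }\underline\mu<\mu\le\bar\mu,\\
\bar p&\text{if }\mu>\bar\mu,
\end{cases}
\qquad\text{and}\qquad p^{**}\coloneqq q=s/\xi .
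\]
The three candidate policies are as follows.
\begin{itemize}
\item \textbf{Uniform information} is $\bigl(1-\frac{2\mu}{1+p^*}\bigr)\delta_0+\frac{2\mu}{1+p^*}U_{[p^*,1]}$ if $\mu\le\bar\mu$, and $U_{[2\mu-1,1]}$ if $\mu>\bar\mu$.
\item \textbf{Full information} is $(1-\mu)\delta_0+\mu\delta_1$.
\item \textbf{Mixture information}, defined for $\mu\ge\mu_q$, is $\frac{1-\mu}{1-\mu_q}U_{[q,1]}+\frac{\mu-\mu_q}{1-\mu_q}\delta_1$.
\end{itemize}
Each has mean $\mu$. These prices and policies are Zhang's, as are the cutoffs
\[
B_1(\xi)\coloneqq\frac{\xi(1-\xi)^2}{1+\xi^2},\qquad
B_2(\xi)\coloneqq\frac{\xi(1-\xi)^2}{(1+\xi)^2},\qquad
B_3(\xi)\coloneqq\xi-2\xi^2 .
\]

\begin{theorem}[Robustly optimal selling strategy]\label{t:main}
The following strategies are robustly optimal.
\begin{itemize}
\item[(a)] For $s\ge B_1(\xi)$: full information at price $p^{**}$.
\item[(b)] For $s\le B_2(\xi)$: uniform information at price $p^*$.
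\item[(c)] For $B_2(\xi)<s<B_1(\xi)$ with $s\ge B_3(\xi)$: uniform information at price $p^*$ if $\mu<\hat\mu$, and full information at price $p^{**}$ if $\mu\ge\hat\mu$, for some $\hat\mu\in(0,1)$.
\item[(d)] For $B_2(\xi)<s<B_3(\xi)$: uniform information at price $p^*$ if $\mu<\check\mu$, and mixture information at price $p^{**}$ if $\mu\ge\check\mu$, for some $\check\mu\in(\mu_q,1)$.
\end{itemize}
In (b), (c), and (d), $p^*>s/\xi$.

The stated price is the only robust price, unless $\mu=\hat\mu$ in (c), $\mu=\check\mu$ in (d), or $s=B_1(\xi)$ and $\mu\le\underline\mu$. In those cases the robust prices are exactly $p^*$ and $p^{**}$.
\end{theorem}

The first paragraph of the statement is Theorem~1 of \citet{zhang}. The second is a by-product of the present proof.

Each cutoff comes from one comparison. Uniform information beats full information at priors near $0$ exactly when $s<B_1(\xi)$. It is optimal at all priors near $1$ exactly when $s\le B_2(\xi)$. At price $q$, the uniform part of \eqref{e:linear} yields more demand per unit of posterior mean than the atom at $1$ exactly when $s<B_3(\xi)$.

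\section{Conclusion}\label{s:conclusion}

Seller's joint choice of price and information is easier to analyze than her choice of information at a given price. Allowing the price to move eliminates the policies that arise only at suboptimal prices, and two-point distributions suffice to bound the rest. For the same reason, the argument does not recover Zhang's solution at every fixed price, which the theorem does not require.

\begin{singlespace}
\end{singlespace}

\appendix
\section{Proofs and Omitted Details}\label{s:proofs}

\subsection{Omitted Details}

I drop the argument of $B_i(\xi)$. Substituting $q=1-m/\xi$ and $s=\xi-m$ gives
\begin{alignat}{3}
\gamma&>q&&\iff m>\frac{2\xi^2}{1+\xi^2}&&\iff s<B_1,\label{e:B1}\\
(1-\sqrt m)^2&>q&&\iff m>\frac{4\xi^2}{(1+\xi)^2}&&\iff s<B_2,\label{e:B2}\\
1-\xi&>\mu_q&&\iff m>2\xi^2&&\iff s<B_3.\label{e:B3}
\end{alignat}
Indeed, the left-hand inequalities say that $m/\xi$ exceeds $\sqrt{2m-m^2}$, $2\sqrt m-m$, and $2\xi$, respectively. Each line also holds with equalities throughout. The definitions give $B_1>B_2$, and the middle column gives $B_1>B_3$.

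\subsection{Proof of Proposition~\ref{p:reduce}}

For part (i), demand increases with the posterior, so it suffices to consider \eqref{e:linear}. Fix $G$ and let $z=\min\{v,a\}\ge0$. Buyer purchases whenever $w-p>z$. Under $U_{[p,1]}$, this has probability at least $\mathbb E[1-z/(1-p)]=1-m/(1-p)$, by \eqref{e:facts}. If $k>0$, then $p=q$, and posterior $1$ yields a sale because $a\le1-q$. This proves (i).

For part (ii), fix $(p,H)$ with $\Pi(p,H)>0$, and write $\Pi(p,H)=pd$. Thus $d>0$ is the guaranteed demand.

\subsubsection{Two-Point Tests}

Define the decreasing function $T$ on $[0,1-q]$ by
\[
T(z)\coloneqq\mathbb P(w-p>z)\quad\text{for }z<1-q,\qquad T(1-q)\coloneqq\mathbb P(w-p\ge1-q).
\]
For $0\le x<m<y$, the \emph{weight} of the pair $(x,y)$ is $\pi\coloneqq(m-x)/(y-x)$, so that $(1-\pi)x+\pi y=m$. Call the pair \textbf{admissible} if $y\le1-q$ and either $x=0$ or $\pi(1-y)>s$.

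\begin{lemma}\label{l:test}
Every admissible pair satisfies $d\le(1-\pi)T(x)+\pi T(y)$. In particular, $d\le T(x)$.
\end{lemma}

\begin{proof}
Whenever $\pi(1-y)\ge s$, Nature can set $v=y+s/\pi\le1$ with probability $\pi$, and $v=x$ otherwise. This distribution has mean $m+s=\xi$ and reservation value $y$. Hence
\begin{equation}\label{e:test}
d\le(1-\pi)\,\mathbb P(w-p>x)+\pi\,\mathbb P(w-p\ge y).
\end{equation}
If $\pi(1-y)>s$, apply \eqref{e:test} to $(x,y')$ and let $y'\searrow y$; this gives the result. If $x=0$, then $\pi(1-y)=m(1-y)/y$, which exceeds $s$ for $y<1-q$ and equals $s$ at $y=1-q$. So only the pair $(0,1-q)$ remains, and for it \eqref{e:test} is the result.
\end{proof}

Let
\[
P\coloneqq\max\{p,q\},\qquad L\coloneqq1-P .
\]
Then $L>m$. Otherwise $p\ge1-m$, so $T(y)=0$ for all $y>m$, and the pairs $(0,y)$ give $d\le1-m/y\to0$ as $y\searrow m$. Two further observations will be used. First,
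\begin{equation}\label{e:top}
T(L)=0\quad\text{if }p>q,
\end{equation}
since in that case $T(L)=\mathbb P(w>1)$. Second, because $p+L\le1$,
\begin{equation}\label{e:budget}
\mu=\int_0^1\mathbb P(w>t)\,\mathrm dt\ \ge\ p\,T(0)+\int_0^LT(z)\,\mathrm dz .
\end{equation}

\subsubsection{The Case $P>2s$}

Here every pair with $y\le L$ and $\pi\ge1/2$ is admissible, because $\pi(1-y)\ge P/2>s$.

\paragraph{Finding a line.} Let $r\coloneqq\min\{m,L-m\}>0$, $X\coloneqq[0,m-r]$, and $Y\coloneqq[m+r,L]$. Every $(x,y)\in X\times Y$ is admissible: if $r=m$, then $x=0$; and if $r=L-m$, then $y-m=r\le m-x$, so $\pi\ge1/2$. Put
\[
\lambda\coloneqq\sup_{y\in Y}\frac{(d-T(y))^+}{y-m}\in\Bigl[0,\frac dr\Bigr],
\qquad \ell(z)\coloneqq d-\lambda(z-m).
\]
By construction, $T\ge\ell$ on $Y$. For $x\in X$ and $y\in Y$, Lemma~\ref{l:test} gives
\[
T(x)-d\ \ge\ (m-x)\,\frac{(d-T(y))^+}{y-m},
\]
so $T\ge\ell$ on $X$ as well. Between $X$ and $Y$, the pairs $(m-t,m+t)$ with $0<t\le r$ have weight $1/2$ and are admissible. Hence
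\[
\int_{m-r}^{m+r}T=\int_0^r\bigl[T(m-t)+T(m+t)\bigr]\,\mathrm dt\ \ge\ 2rd=\int_{m-r}^{m+r}\ell .
\]
Since $\lambda\le d/r$, we have $\ell(m+r)\ge0$. Let $b$ be the largest point of $Y$ at which $\ell\ge0$. The preceding bounds and \eqref{e:budget} give
\begin{equation}\label{e:line}
\ell(0)\le T(0)\le1\qquad\text{and}\qquad p\,\ell(0)+\int_0^b\ell\le\mu .
\end{equation}

\paragraph{Raising the price.} Charge $p'\coloneqq1-b$, which lies in $[p,1-m)$, and scale the probabilities down in proportion:
\[
u\coloneqq\frac p{p'}\bigl[\ell(0)-\ell(b)\bigr]\ge0,\qquad k\coloneqq\frac p{p'}\,\ell(b)\ge0 .
\]
If $k>0$, then $b=L$ and $T(L)\ge\ell(L)>0$. By \eqref{e:top}, this forces $p\le q$, so $p'=P=q$. Next, $\int_0^b\ell=b[\ell(0)+\ell(b)]/2$, so \eqref{e:line} gives
\begin{equation}\label{e:feasible}
u+k=\frac p{p'}\,\ell(0)\le1,\qquad
\frac{1+p'}2\,u+k=p\,\ell(0)+\frac p{p'}\int_0^b\ell\le\mu .
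\end{equation}
Thus $(p',u,k)$ is feasible. As $\ell$ is affine,
\[
R(p',u,k)=p\Bigl[\bigl(\ell(0)-\ell(b)\bigr)\Bigl(1-\frac mb\Bigr)+\ell(b)\Bigr]=p\,\ell(m)=pd .
\]
If $p'>p$, both inequalities in \eqref{e:feasible} are strict. Multiplying $u$ and $k$ by a factor slightly above one then preserves feasibility and makes $R>pd$.

\subsubsection{The Case $P\le2s$}

I show that $pd\le q\mu=R(q,0,\mu)$, with strict inequality unless $p=q$. Let
\[
\theta\coloneqq\frac sP\in\Bigl[\frac12,\xi\Bigr],\qquad
\tau\coloneqq\frac{L-m}{1-\theta},\qquad
x_0\coloneqq m-\theta\tau=\frac{\xi-\theta}{1-\theta}\ge0 .
\]
For $0<t<\tau$, the pair $x_t\coloneqq m-\theta t$, $y_t\coloneqq m+(1-\theta)t$ has weight $\theta$. It is admissible because $y_t<L$, so that $\theta(1-y_t)>\theta P=s$. Since $\theta\ge1/2$ and $T(x_t)\ge T(y_t)$, Lemma~\ref{l:test} yields
\[
d\le(1-\theta)T(x_t)+\theta T(y_t)\le\theta T(x_t)+(1-\theta)T(y_t).
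\]
Integrate over $t\in(0,\tau)$. As $x_t$ sweeps $(x_0,m)$, $y_t$ sweeps $(m,L)$, and $\tau=L-x_0$, the result is
\begin{equation}\label{e:sweep}
\int_{x_0}^LT\ \ge\ d\,(L-x_0).
\end{equation}

If $p\le q$, then $\theta=\xi$, $x_0=0$, and $L=1-q$. By Lemma~\ref{l:test}, $T(0)\ge d$. So \eqref{e:budget} and \eqref{e:sweep} give $\mu\ge d(p+1-q)$. This suffices, because $q(p+1-q)-p=(q-p)(1-q)$.

If $p>q$, then $\theta<\xi$ and $x_0>0$. For $0\le x<x_0$, the pair $(x,L)$ has weight greater than $\theta$ and is therefore admissible. Since $T(L)=0$ and $\theta\ge1/2$, Lemma~\ref{l:test} gives $T(x)\ge2d$. Now \eqref{e:budget} and \eqref{e:sweep}, with $p+L=1$, give
\[
\mu\ \ge\ 2dp+2dx_0+d(L-x_0)\ >\ d(1+x_0)\ \ge\ d\Bigl(1+\frac{\xi-\theta}{\theta}\Bigr)=\frac{dp}{q}.
\]
This completes the proof of Proposition~\ref{p:reduce}. \qed

\subsection{Proof of Theorem~\ref{t:main}}

A feasible triple has $k=0$ or $p=q$. Let $V_h(\mu)$ be the maximum of $R$ over feasible triples with $k=0$, and let $V_d(\mu)$ be its maximum over those with $p=q$. The formulas below extend both functions continuously to $\mu\in[0,1]$.

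\subsubsection{Two Preliminary Results}

\begin{claim}\label{c:hedge}
The only price that attains $V_h$ with $k=0$ is $p^*$, and $p^*>\gamma$. Uniform information at price $p^*$ guarantees at least $V_h$. The function $V_h$ is concave, equals $\gamma\mu$ for $\mu\le\underline\mu$, is strictly below $\gamma\mu$ for $\mu>\underline\mu$, and has $V_h(1)=(1-\sqrt m)^2$.
\end{claim}

\begin{proof}
With $k=0$, the largest feasible $u$ is $\min\{1,2\mu/(1+p)\}$. So the problem is to maximize $\min\{f(p),\mu g(p)\}$ over $[0,1-m]$, where
\[
f(p)\coloneqq p\Bigl(1-\frac m{1-p}\Bigr),\qquad g(p)\coloneqq\frac{2f(p)}{1+p}.
\]
This objective equals $f$ to the left of $2\mu-1$ and $\mu g$ to the right. The function $f$ is strictly concave and peaks at $\bar p$, with value $(1-\sqrt m)^2$. Since $\gamma(2-\gamma)=(1-m)^2$, we have $\underline p=(1-m)/(2-\gamma)\in(\gamma,1-m)$ and
\[
g(p)=\gamma-\frac{(2-\gamma)(p-\underline p)^2}{1-p^2}.
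\]
Hence $g$ has its unique maximum $\gamma$ at $\underline p$, and strictly decreases thereafter. Differentiating $2f=(1+p)g$ at $\underline p$ gives $2f'(\underline p)=\gamma>0$, so $\underline p<\bar p$.

It follows that the unique maximizer is $\underline p$ if $2\mu-1\le\underline p$, is $\bar p$ if $2\mu-1>\bar p$, and is the kink $2\mu-1$ otherwise. This is $p^*$, and $p^*\ge\underline p>\gamma$. On the ranges $\mu\le\underline\mu$, $\underline\mu<\mu\le\bar\mu$, and $\mu>\bar\mu$, the value $V_h(\mu)$ is
\[
\gamma\mu,\qquad f(2\mu-1),\qquad f(\bar p),
\]
respectively. The slopes match at both junctions, because $2f'(\underline p)=\gamma$ and $f'(\bar p)=0$, and the middle piece is strictly concave. This gives the stated properties of $V_h$.

Uniform information equals \eqref{e:linear} for the maximizing triple when $\mu\le\bar\mu$, and dominates it when $\mu>\bar\mu$. So Proposition~\ref{p:reduce}(i) applies.
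\end{proof}

\begin{claim}\label{c:deter}
If $s\ge B_3$, then $V_d(\mu)=q\mu$, and full information at price $q$ guarantees at least $V_d$. Suppose instead that $s<B_3$. For $\mu\le\mu_q$, the value $V_d$ is attained with $k=0$. For $\mu\ge\mu_q$,
\[
V_d(\mu)=q\Bigl[1-\xi\,\frac{1-\mu}{1-\mu_q}\Bigr],
\]
and mixture information at price $q$ guarantees at least $V_d$.
\end{claim}

\begin{proof}
Since $m/(1-q)=\xi$, the problem is to maximize $q[(1-\xi)u+k]$ over $u,k\ge0$ subject to
\[
u+k\le1\qquad\text{and}\qquad\mu_qu+k\le\mu .
\]
If $s\ge B_3$, then $1-\xi\le\mu_q$ by \eqref{e:B3}. So $(1-\xi)u+k\le\mu$, with equality at $(u,k)=(0,\mu)$, which is full information.

If $s<B_3$, then $\mu_q<1-\xi<1$. For $\mu\le\mu_q$, we have $(1-\xi)u+k\le(1-\xi)\mu/\mu_q$, with equality at $(\mu/\mu_q,0)$. For $\mu\ge\mu_q$, note that $(1-\xi)u+k$ is a convex combination of $u+k$ and $\mu_qu+k$. It is therefore maximized where both constraints bind, at $u=(1-\mu)/(1-\mu_q)$ and $k=1-u$. This is mixture information. Proposition~\ref{p:reduce}(i) gives the guarantees.
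\end{proof}

\subsubsection{Final Step}

Let $V\coloneqq\max\{V_h,V_d\}>0$. By Proposition~\ref{p:reduce}(ii), no strategy guarantees more than $V$, and a strategy that guarantees $V$ shares its price with a feasible triple attaining $V$. By Claim~\ref{c:hedge}, either that price is $p^*$ and $V_h=V$, or it is $q$ and $V_d=V$. It remains to find the sign of $\Delta\coloneqq V_h-V_d$.

Suppose $s\ge B_1$. Then $s>B_3$, and \eqref{e:B1} gives $V_h\le\gamma\mu\le q\mu=V_d$. So full information at price $q$ is optimal, and $\Delta=0$ exactly when $s=B_1$ and $\mu\le\underline\mu$. This proves (a).

Suppose $s<B_1$. Then $p^*>\gamma>q$, by Claim~\ref{c:hedge} and \eqref{e:B1}. Set $\mu_1\coloneqq\underline\mu$ if $s\ge B_3$, and $\mu_1\coloneqq\mu_q$ if $s<B_3$. In both cases $\Delta>0$ on $(0,\mu_1]$. In the first, $\Delta=(\gamma-q)\mu$ there. In the second, $V_d$ is attained with $k=0$ at the price $q\ne p^*$, so it is strictly below $V_h$.

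On $[\mu_1,1]$, the function $V_d$ is affine, so $\Delta$ is continuous and concave, with
\[
\Delta(1)=(1-\sqrt m)^2-q .
\]
If $s\le B_2$, then $\Delta(1)\ge0$ by \eqref{e:B2}. So $\Delta>0$ on $(0,1)$, which proves (b). If $s>B_2$, then $\Delta(1)<0$. So $\Delta$ has a unique zero in $(\mu_1,1)$, and is positive before it and negative after it. Call this zero $\hat\mu$ if $s\ge B_3$, and $\check\mu$ if $s<B_3$. Claims~\ref{c:hedge} and~\ref{c:deter} now give (c) and (d).

Finally, the robust price is unique when $\Delta\ne0$, and the robust prices are exactly $p^*$ and $q$ when $\Delta=0$. The zeros of $\Delta$ found above are the exceptions listed in the theorem. \qed

\end{document}
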